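# Capacity of Fading Channels Without the Rayleigh Assumption: Wideband, MIMO and Delay Spread

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noncoherent fading channels with peak and average power constraints are studied for an arbitrary stationary fading process with a finite fourth moment. For flat fading with independent transmit antennas, capacity is bounded above and below in terms of the information rate between the fading and a noisy copy of it. The bounds differ by at most the fourth moment times the squared signal-to-noise ratio (SNR), whatever the channel memory. They identify the wideband capacity under limited burstiness for arbitrary multipath statistics. For general MIMO channels with delay spread, the low SNR limit of capacity divided by SNR is found. It is positive exactly when the fading has a nonzero projection on its Pinsker (zero-entropy) σ-field. The second-order limits known for Rayleigh fading hold under a summability condition and can fail without it. Finally, a central limit theorem for capacity is proved at every SNR: as the number of independent scatterers grows, capacity converges to that of a Gaussian fading channel whose receiver is told the Pinsker part of the fading.

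**Index Terms:** Low SNR, channel capacity, wideband channels, non-Gaussian fading, sparse multipath, MIMO, Pinsker σ-field

## I. Introduction

This paper concerns discrete-time fading channels in which neither end knows the fading and the input obeys peak and average power constraints. Sethuraman, Wang, Hajek and Lapidoth [1], [2] found the low SNR capacity of several classes of such channels, with multiple antennas or delay spread. Their fading is Rayleigh, and they note that the corresponding block fading asymptotics need no such assumption. Here the assumption is removed for stationary fading. The answer then depends on much more than the autocorrelation function.

The question behind [1] is the capacity of a wideband channel whose input may not be bursty in time or frequency. For rich multipath, the energy per bit then grows without bound [3], [4], and precise results exist for Gaussian fading [2], [5]–[7]. Channels with a few paths of unknown delay are far from Gaussian. For them, the literature gives bounds and scaling laws for particular path models or signal sets [8]–[11].

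Three groups of results are presented.

1. Section III determines the capacity of flat fading channels with independent transmit antennas to within $O(\rho^2)$, where $\rho$ is the SNR, uniformly in the fading law. This yields the wideband capacity for arbitrary multipath statistics.
2. Section IV allows delay spread and arbitrary dependence among antennas and taps. It determines when the energy per bit stays finite, and gives conditions under which the formulas of [1] remain valid.
3. Section V examines the usual justification of the Rayleigh model, that the fading is a sum over many scatterers. The limiting capacity is identified at every SNR, and it need not be the Rayleigh capacity.

Several ingredients come from earlier work. The lower bound of Section III is the familiar coherent rate less a channel uncertainty penalty, as in [8], [9]. Its converse is known for Gaussian fading [2], [6], [7]. The converse for general laws uses the information–estimation identity of [12], which was applied to spreading signals in [10], with a genie like that in [13]. Lemma 3 is a version of the weak-signal theorems of Pinsker, Prelov and Verdú [14], [15]. Section V rests on Austin's weak Pinsker theorem [16] and on the Wasserstein continuity of information, an idea of Polyanskiy and Wu [17].

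Section VI discusses the results and Section VII contains the proofs.

## II. Preliminaries

There are $N_T$ transmit antennas, $N_R$ receive antennas and $K$ taps. Put $m=KN_T$. Let $\bar Z(t)\in\mathbb C^m$ stack the inputs $Z(t),\dots,Z(t-K+1)$, with $Z(t)=0$ for $t\le0$. The output is

$$Y(t)=\sqrt\rho\,H(t)\bar Z(t)+W(t).$$

The noise has iid $\mathcal{CN}(0,1)$ entries. The $N_R\times m$ fading process $H$ is stationary, with $\kappa=E\|H(0)\|^4<\infty$. Input, fading and noise are independent. Norms are Euclidean (Frobenius), $\|\cdot\|_p$ is the corresponding $L^p$ norm, and logarithms are natural.

The *sum constraints* are $\|Z(t)\|^2\le1$ and $E\|Z(t)\|^2\le1/\beta$ for all $t$, where $\beta\ge1$. The *individual constraints* impose the same on each component of $Z(t)$. As in [1], capacity means the information theoretic capacity,

$$C(\rho,\beta)=\limsup_{n\to\infty}\frac1n\sup I(Z_1^n;Y_1^n).$$

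Let $V_s(t)=\sqrt s\,H(t)+W'(t)$ be an observation of every entry of $H$ in iid $\mathcal{CN}(0,1)$ noise. Define

$$\hat H_s=E[H(0)\mid V_s(t),\,t\in\mathbb Z],\qquad Q(s)=E[\hat H_s^*\hat H_s],$$

and let $I(s)$ be the mutual information rate between $H$ and $V_s$. The central quantity is

$$d(s)=sE\|H(0)\|^2-I(s)=\int_0^s\operatorname{tr}Q(u)\,du. \tag{1}$$

The second equality is verified in Section VII. The matrix $Q(s)$ is nondecreasing in $s$, so $d$ is convex. The functions $d_k$ and $I_k$ are defined in the same way from the $k$th column $H_k$ alone. For scalar Rayleigh fading with spectral density $S$, $I(s)=\int\log(1+sS(\omega))\frac{d\omega}{2\pi}$.

The *Pinsker σ-field* $\Pi$ consists of the events determined by $H$ whose time shifts form a binary process of zero entropy rate. The following facts are classical [18].

- $\Pi$ is a shift-invariant σ-field.
- The shifts of a finite-valued $\Pi$-measurable variable have zero entropy rate.
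- $\Pi$ contains the tail σ-field of the shifts of any finite-valued function of $H$.
- $\Pi$ is contained in the tail σ-field of $H$.

The *Pinsker part* of the fading is $M(t)=E[H(t)\mid\Pi]$. Write $M=M(0)$.

## III. MIMO Channels with Sum Constraints

In this section $K=1$. The index $t$ may also be a pair (time, subband), with the subband taken modulo $B$, provided $H$ is stationary in both coordinates. In that case $n$ counts pairs. If $N_T>1$, the column processes $H_k$ are assumed to be independent with mean zero. Dependence across time, frequency and receive antennas is arbitrary. Let $d_*=\max_kd_k$.

**Proposition III.1.** *Under the sum constraints, for all $\rho>0$ and $\beta\ge1$,*

$$\frac{d_*(\rho)-\kappa\rho^2}{\beta}\le C(\rho,\beta)\le\frac{d_*(\rho)}{\beta}. \tag{2}$$

*More generally, suppose the only constraint is that the law of $\rho\|Z(t)\|^2$ lies, for every $t$, in a set $\mathcal M$ of laws with finite second moments. Then*

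$$\sup_{\mu\in\mathcal M}\int\big(d_*(s)-\kappa s^2\big)\,d\mu\le C\le\sup_{\mu\in\mathcal M}\int d_*(s)\,d\mu. \tag{3}$$

The input for the lower bound in (2) uses one antenna, at peak power with iid uniform phases, for a fraction $1/\beta$ of the time. The form (3) covers fourth moment constraints of the type used in [3].

The error term does not involve the channel memory, so the law may change with the bandwidth. Consider a SISO multicarrier channel with $B$ subbands and

$$H(t,f)=\sum_{\tau=0}^{B-1}h_\tau(t)e^{-2\pi if\tau/B},\qquad \sum_\tau E|h_\tau(t)|^2=1.$$

The tap vector $h$ is any stationary process whose law is invariant under $h_\tau\mapsto e^{2\pi i\tau/B}h_\tau$. This holds, for example, if each tap carries an independent uniform phase. Each time-frequency cell has average energy at most $P/B$ and peak energy at most $\beta P/B$. Let $C_B=B\,C(\beta P/B,\beta)$ be the capacity per multicarrier symbol. Let $I_h(s)$ be the information rate between $h$ and $\sqrt s\,h+W'$.

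**Corollary III.1 (wideband capacity).** *For every such channel,*

$$P-\frac{I_h(\beta P)}{\beta}-\frac{\kappa\beta P^2}{B}\;\le\; C_B\;\le\;P-\frac{I_h(\beta P)}{\beta}.$$

For sparse multipath the limit is explicit. Let the taps $h_\tau(t)$, $\tau<N_d\le B$, be iid in $\tau$ and $t$ and distributed as $bg/\sqrt L$, with the remaining taps zero. Here $L\ge1$ and $b$ is Bernoulli with mean $L/N_d$. The gain $g$ is independent of $b$ and circularly symmetric, with $E|g|^2=1$ and $E|g|^4<\infty$.

**Corollary III.2.** *Fix $P$ and the law of $g$. If $N_d/L\to\infty$ and $L\log(N_d/L)/(\beta P)\to\gamma\in(0,\infty)$, then*

$$C_B\to P\,E\big(|g|^2-\gamma\big)^+.$$

*For Rayleigh path gains the limit is $Pe^{-\gamma}$.*

The same converse is also accurate at high SNR. Let $C_{av}(\rho)$ be the capacity under the constraint $E|Z(t)|^2\le1$ alone.

**Corollary III.3.** *For a SISO channel with $E|H|^2=1$ and $E\log|H|^2>-\infty$,*

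$$\log\rho-I(\rho)+E\log|H|^2-1\le C(\rho,1)\le C_{av}(\rho)$$

*and*

$$C_{av}(\rho)\le\log(1+\rho)-I(\rho)+3+\log\big(1+\log(1+\rho)\big).$$

Thus the pre-log is the same under peak and average power constraints. For Rayleigh fading, the peak-limited pre-log was found in [19], and equality of the two is described in [20] as believed to hold.

## IV. MIMO Channels with Individual Constraints and Delay Spread

Here $K$ is arbitrary and no independence is assumed. The results hold under the individual constraints, and equally under the sum constraints.

**Proposition IV.1.** *For all $\rho>0$ and $\beta\ge1$,*

$$\frac{d(\rho/m)-K\kappa\rho^2}{\beta}\le C(\rho,\beta)\le\frac{d(m\rho)}{\beta}.$$

Apart from the $O(\rho^2)$ term, $d$ therefore gives the capacity of every channel up to a bounded shift of the SNR in decibels.

The first-order term can be found exactly. For an $m\times m$ matrix $T\succeq0$, let

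$$\sigma(T)=\limsup_{n\to\infty}\frac1n\sup\sum_{t=1}^nE[\bar Z(t)^*T\bar Z(t)],$$

with the supremum over admissible inputs. For $K=1$ and sum constraints, $\sigma(T)=\lambda_{\max}(T)/\beta$.

**Proposition IV.2.** *For fixed $\beta$,*

$$\lim_{\rho\to0}\frac{C(\rho,\beta)}{\rho}=\sigma\big(E[M^*M]\big).$$

*The limit is positive if and only if $M$ is not almost surely zero.*

For a flat SISO channel, the energy per nat thus tends to $1/E|M|^2$. The divergence found in [3] occurs, for a fixed law, exactly when $M=0$. That spectral lines of Gaussian fading produce a linear term was noted in [5].

Next consider the second-order term. For an input sequence $z$, let $\Sigma_z$ be the covariance matrix of $(H(t)\bar z(t))_{t\le n}$. Put

$$c(\beta)=\limsup_{n\to\infty}\frac1{2n}\sup E\|\Sigma_Z-E\Sigma_Z\|^2,\qquad \xi_j=E[H(j)\mid H(t),\,t\le0].$$

The constant $c(\beta)$ depends on the fading only through its covariance.

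**Proposition IV.3.** *Let $H$ be proper with mean zero. Then $\liminf_{\rho\to0}C(\rho,\beta)/\rho^2\ge c(\beta)$. Suppose also that $\Pi$ is trivial and that one of the following holds:*

- *$\sum_{j\ge1}\|\xi_j\|_4^2<\infty$;*
- *$H$ is bounded and $\sum_{j\ge1}\|\xi_j\|_2^2<\infty$.*

*Then $C(\rho,\beta)/\rho^2\to c(\beta)$, and Rayleigh fading with the same covariance has the same limit.*

Under these conditions, the limits computed in [1], [2] remain valid for non-Gaussian fading. The decay requirement cannot be weakened to any smaller power of $j$.

**Proposition IV.4.** *For each $\alpha\in(0,1)$ there is a proper, uncorrelated, unit-modulus scalar fading process with trivial $\Pi$ and $\|\xi_j\|_2^2=O(j^{-\alpha})$ for which*

$$C(\rho,\beta)=\rho^{1+\alpha+o(1)}\qquad(\rho\to0).$$

## V. Channels with Many Scatterers

Let $G$ be a stationary ergodic $N_R\times m$ process with mean zero and finite fourth moment. It represents the contribution of one scatterer. Let $C^{(J)}$ be the capacity, under either type of constraint, for the fading

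$$H^{(J)}=J^{-1/2}(G_1+\dots+G_J),$$

where the $G_i$ are independent copies of $G$.

In this section $M$ is the Pinsker part of $G$, and $F=G-M$. Let $M^g$ and $F^g$ be independent mean zero Gaussian processes whose real and imaginary parts have the same covariances as those of $M$ and $F$. The processes $M$ and $F$ are uncorrelated, so $M^g+F^g$ has the covariance of $G$. Let $C^{(\infty)}$ be the capacity for the fading $M^g+F^g$ when the receiver is given $M^g$.

**Proposition V.1 (central limit theorem for capacity).** *For every $\rho>0$ and $\beta\ge1$,*

$$\lim_{J\to\infty}C^{(J)}(\rho,\beta)=C^{(\infty)}(\rho,\beta).$$

**Corollary V.1.** *Let $G$ be proper and have a spectral density. Then $C^{(J)}$ converges at every $\rho$ to the noncoherent Rayleigh capacity if and only if $M=0$.*

If $M=G$, the limit is the coherent capacity, and the proof does not need ergodicity. This case includes the sum-of-sinusoids construction commonly used to motivate Rayleigh fading.

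## VI. Discussion of Results

The bounds (2) are close for slowly fading channels. For a given spectral density, Gaussian fading maximizes $I(\rho)$. For scalar fading with $\lambda=\int S^2\frac{d\omega}{2\pi}<\infty$, it follows that $d(\rho)\ge\lambda\rho^2/2+o(\rho^2)$. The relative gap in (2) is therefore asymptotically at most $2\kappa/\lambda$, and $\lambda$ is of the order of the coherence time in symbols.

The spectrum does not determine even the order of the capacity. The following fading processes all have unit modulus and a flat spectrum.

- Iid uniform phases give capacity of order $\rho^2$.
- The processes of Proposition IV.4 give $\rho^{1+\alpha+o(1)}$.
- The zero-entropy chirp $e^{2\pi i(\theta_1+\theta_2t+\vartheta t^2)}$, with $\theta_1,\theta_2$ independent and uniform on $[0,1]$ and $\vartheta$ irrational, gives capacity asymptotic to $\rho/\beta$.

The first part of Proposition IV.3 is a low SNR counterpart of the result of Koch and Lapidoth that Gaussian fading has the smallest pre-log [21].

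Some questions remain open. The coefficient of $\rho^2$ is not identified for laws that violate the conditions of Proposition IV.3. For dependent antennas or taps, growth between orders $\rho^2$ and $\rho$ is determined only up to the SNR shift in Proposition IV.1. Proposition V.1 gives no rate of convergence.

## VII. Proofs

### A. Tools

For a random vector $X$ independent of standard noise $W$, put

$$\Delta(X)=D(P_{X+W}\|P_W)=E\|X\|^2-I(X;X+W).$$

Let $\Delta_z$ be this divergence for the channel output given $Z=z$, and let $\bar\Delta$ be that for the unconditional output. Then

$$I(Z;Y)=E\Delta_Z-\bar\Delta. \tag{4}$$

Conditioning does not decrease the average divergence. In particular, $\bar\Delta$ may be bounded above by conditioning on $H$.

Two known identities are used [12], [22]. Let $X$ have finite fourth moments and subvectors $X_i$, let $Y_i=\sqrt{s_i}X_i+W_i$, and let $\Delta$ be the divergence of $Y$ from the noise. Then

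$$\frac{\partial\Delta}{\partial s_i}=E\big\|E[X_i|Y]\big\|^2,\qquad \frac{\partial^2\Delta}{\partial s_i\partial s_j}=2E\big\|\operatorname{Cov}(X_i,X_j|Y)\big\|^2. \tag{5}$$

Here $\operatorname{Cov}$ is the covariance of the real and imaginary parts. For proper vectors, $2\|\operatorname{Cov}\|^2$ is the squared norm of the complex covariance.

By the Schur product theorem, $\Delta$ is convex in $(s_i)$. The first identity and martingale convergence give $n^{-1}\Delta(\sqrt sH_1^n)\to\int_0^s\operatorname{tr}Q(u)\,du$, where $H_1^n$ denotes the first $n$ fading matrices. This proves (1).

Discrete entropy is denoted by $\operatorname{Ent}$.

**Lemma 1.**

*(a) If $\|X\|^2\le a$ and $e^{i\theta}X$ has the law of $X$ for all $\theta$, then $\Delta(X)\le\min(a,a^2)$.*

*(b) For discrete $U$, $\Delta(X)\ge E\|E[X|U]\|^2-\operatorname{Ent}(U)$.*

*(c) For jointly distributed $X,X'$ and $0<\eta\le1/2$,*

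$$I(X';X'+W)\le I(X;X+W)+2\eta E\|X\|^2+\eta^{-1}E\|X-X'\|^2.$$

*Proof.* (a) The bound $a$ is immediate. Let $\tilde X$ be an independent copy of $X$. Jensen's inequality gives $\Delta(X)\le\log E\exp(2\operatorname{Re}\langle X,\tilde X\rangle)$. Now average over the phase, using $E_\theta e^{2x\cos\theta}\le e^{x^2}$.

(b) The divergence conditional on $U$ equals $\Delta(X)+I(U;X+W)$. The divergence of any law from $P_W$ is at least the squared norm of its mean.

(c) Write $W=W_1+W_2$, with independent parts of variances $1-\eta$ and $\eta$. By data processing,

$$I(X';X'+W)\le I(X;X+W_1)+I(X'-X;X'-X+W_2).$$

By concavity in the SNR, the first term is at most $I(X;X+W)/(1-\eta)$. The second is at most $E\|X-X'\|^2/\eta$. Finally, $I(X;X+W)\le E\|X\|^2$ and $1/(1-\eta)\le1+2\eta$. ∎

**Lemma 2.** *Write $\sqrt\rho\,\bar z(t)=\sqrt{s_t}\,e_t$ with $\|e_t\|=1$. Then*

$$\Delta_z\le\sum_t\int_0^{s_t}e_t^*Q(u)e_t\,du.$$

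*Proof.* Let $Y^u(t)=\sqrt{\min(s_t,u)}\,H(t)e_t+W(t)$. As $u$ increases from $0$ to $\max_ts_t$, the divergence of $Y^u$ increases from $0$ to $\Delta_z$. By (5), its derivative is

$$\sum_{t:s_t>u}E\big\|E[H(t)e_t\mid Y^u]\big\|^2.$$

The sequence $Y^u$ can be generated from $V_u$ by multiplying $V_u(t)$ by $e_t$, attenuating, and adding independent noise. Each term is therefore at most $E\|\hat H_ue_t\|^2=e_t^*Q(u)e_t$. Integrate over $u$. ∎

**Lemma 3.** *Let $f\in L^2$ be a function of the process $H$ with $E[f|\Pi]=0$. For each $\eta>0$ there is $\delta>0$ with the following property. If $U$ is jointly stationary with $H$ and $\limsup_n n^{-1}I(H;U_1^n)<\delta$, then $\|E[f|U]\|_2\le\eta$.*

*Proof.* Choose a finite-valued function $g$ of $H$ with $\|f-g\|_2\le\eta/5$. Let $b$ bound $\|g\|$, and let $g(t)$ denote the shifts of $g$. Their tail σ-field lies in $\Pi$. By reverse martingale convergence, there is $q$ with

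$$\big\|E[g(0)\mid g(t),\,t\le-q]\big\|_2\le2\eta/5.$$

Fix $r$ and put $U'=(U(t):q-r\le t\le Jq+r)$. For large $J$, the chain rule gives

$$\sum_{j=1}^JI\big(g(jq);U'\mid g(q),\dots,g((j-1)q)\big)\le I(H;U')\le\delta Jq.$$

Some term is at most $\delta q$. For that $j$, Pinsker's inequality shows that adding $U'$ to the conditioning changes the conditional mean of $g(jq)$ by at most $b\sqrt{2\delta q}$ in $L^2$. Since $U'$ includes all $U(t)$ with $|t-jq|\le r$, stationarity gives

$$\big\|E[g(0)\mid U(t),\,|t|\le r]\big\|_2\le2\eta/5+b\sqrt{2\delta q}.$$

Let $r\to\infty$, and take $\delta$ so that the last term is $2\eta/5$. ∎

The lemma applies to $U=V_s$ for small $s$, because $I(H;V_s(1),\dots,V_s(n))\le nsE\|H(0)\|^2$.

### B. Proofs for Section III

*Proposition III.1.* Independence and zero means make $Q(u)$ diagonal, with $k$th entry integrating to $d_k$. Lemma 2 gives

$$\Delta_z\le\sum_t\sum_k|e_{t,k}|^2d_k(s_t)\le\sum_td_*(s_t).$$

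With (4) and $\bar\Delta\ge0$, this is the upper bound in (3).

For the lower bound, draw $s$ from $\mu$ once for the whole block. Use an antenna $k$ with $d_k(s)=d_*(s)$, at power $s$ and with iid uniform phases. We have $I(Z;Y)\ge I(Z;Y|s)$, so condition on $s$. Rotating the outputs shows that $\Delta_z$ does not depend on the phases, and hence $\Delta_z/n\to d_k(s)$. Given $H$, the outputs are independent, so Lemma 1(a) gives $\bar\Delta\le n\kappa s^2$. Now apply (4) and Fatou's lemma.

For (2), convexity gives $d_*(s)\le sd_*(\rho)/\rho$ on $[0,\rho]$. For the lower bound, let $\mu$ put mass $1/\beta$ at $\rho$ and the rest at $0$. ∎

*Corollary III.1.* The invariance assumption makes $H$ stationary in $f$. A unitary discrete Fourier transform turns $(\sqrt\rho H(t,f)+W')_f$ into $(\sqrt{\rho B}\,h_\tau(t)+W')_\tau$. With $\rho=\beta P/B$, this gives $Bd(\rho)=\beta P-I_h(\beta P)$. Apply (2). ∎

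*Corollary III.2.* Put $\varepsilon=L/N_d$ and $a=\beta P/L$, so that $a^{-1}\log(1/\varepsilon)\to\gamma$. We have $\kappa\le2+E|g|^4$ and $\beta/B=O(\varepsilon\log(1/\varepsilon))\to0$. Since the taps are independent, Corollary III.1 gives

$$C_B=\frac{P\,\Delta(\sqrt a\,bg)}{\varepsilon a}+o(1).$$

Let $Y_1=\sqrt a\,g+W$, and let $\Lambda$ be the density of its law with respect to $P_W$. Then

$$\Delta(\sqrt a\,bg)=(1-\varepsilon)E\log(1-\varepsilon+\varepsilon\Lambda(W))+\varepsilon E\log(1-\varepsilon+\varepsilon\Lambda(Y_1)).$$

The first expectation lies in $[\log(1-\varepsilon),0]$, by Jensen's inequality. For $\varepsilon\le1/2$, the second is within $\log2$ of $E(\log\Lambda(Y_1)-\log(1/\varepsilon))^+$.

The variable $|Y_1|^2-\log\Lambda(Y_1)$ is nonnegative. Its mean is $h(Y_1)-\log\pi\le1+\log(1+a)$, where $h(\cdot)$ is differential entropy. Hence $a^{-1}\log\Lambda(Y_1)\to|g|^2$ in $L^1$, and the claim follows. ∎

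*Corollary III.3.* For the lower bound, take $Z$ iid and uniform on the unit disc. Then

$$h(Y)\ge h(Y|H)\ge n(\log\pi\rho+E\log|H|^2).$$

By data processing, $h(Y|Z)\le n\log\pi e+nI(\rho)+o(n)$.

For the upper bound, put $s_t=\rho|Z(t)|^2$. Lemma 2 gives

$$h(Y|Z)\ge n\log\pi e+\sum_tE\,I(s_t).$$

Let $N_t=\lfloor\log(1+s_t)\rfloor$. Then $\operatorname{Ent}(N_t)\le1+\log(1+\log(1+\rho))$, and

$$h(Y(t))\le\operatorname{Ent}(N_t)+\log\pi e+1+E\log(1+s_t).$$

Put $\varphi(s)=\log(1+s)-I(s)$. The derivative of $I$ is the error of the estimate $\hat H_s$, which is at most $1/(1+s)$. So $0\le\varphi'(s)\le1/(1+s)$, and $\varphi(s)\le\varphi(\rho)+s/(1+\rho)$. Therefore $E\varphi(s_t)\le\varphi(\rho)+1$. Adding these bounds completes the proof. ∎

### C. Proofs for Section IV

Under either type of constraint, $s_t\le m\rho$ and $Es_t\le m\rho/\beta$.

*Proposition IV.1.* Lemma 2 gives $\Delta_z\le\sum_td(s_t)$. The upper bound follows by convexity of $d$.

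For the lower bound, remain silent with probability $1-1/\beta$. Otherwise choose an antenna and a residue modulo $K$ uniformly. Send unit impulses with iid uniform phases from that antenna at the times in that residue class. Condition on these choices, but not on the phases.

At each time $t\ge K$, the receiver sees a single column of $H(t)$, and each column is selected with probability $1/m$. Since $\Delta$ is convex in the SNRs, the average of $\Delta_z$ over the choices is at least $nd(\rho/m)-o(n)$.

Given $H$, distinct impulses produce independent outputs. By Lemma 1(a), each contributes at most $K^2\kappa\rho^2$ on average to $\bar\Delta$. There are at most $n/K+1$ impulses, and (4) gives the result. ∎

*Proposition IV.2.* Lemma 2 and the monotonicity of $Q$ give $C\le\rho\,\sigma(Q(m\rho))$. Apply Lemma 3 to $f=H(0)-M$. This shows that, for each $\eta>0$ and small $s$,

$$\|\hat H_se\|_2\le\|Me\|_2+\eta\quad\text{for all unit vectors }e.$$

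Since $\sigma$ is monotone and Lipschitz, $\limsup C/\rho\le\sigma(E[M^*M])$.

For the other direction, let $S(0)$ be the conditional expectation of $M$ given a finite partition in $\Pi$. It can be chosen arbitrarily close to $M$ in $L^2$. Its shifts satisfy $E[H(t)|S(t)]=S(t)$ and $\operatorname{Ent}(S_1^n)=o(n)$. By Lemma 1(b),

$$\Delta_z\ge\rho\sum_t\bar z(t)^*E[S(0)^*S(0)]\bar z(t)-o(n).$$

Take any admissible input of length $N$. Multiply it by a uniform phase, append $K-1$ zeros, and repeat it independently. Conditioning on $H$ and applying Lemma 1(a) to each block gives $\bar\Delta\le(n+N+K)(N+K)m^2\kappa\rho^2$. Hence

$$\liminf_{\rho\to0}\frac C\rho\ge\frac1{N+K-1}\sum_{t=1}^NE\big[\bar Z(t)^*E[S(0)^*S(0)]\bar Z(t)\big].$$

Optimize over the input, let $N$ grow, and let $S(0)\to M$.

Finally, the impulse input shows that $\sigma(T)\ge\operatorname{tr}T/(m\beta)$. This gives the positivity claim. ∎

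*Proposition IV.3, lower bound.* Let $X$ be a proper, mean zero vector of fixed dimension with covariance $\Sigma$ and finite fourth moment. Its conditional covariance given $\sqrt vX+W$ converges in $L^2$ to its covariance as $v\to0$. Integrating (5) twice gives

$$\Delta(\sqrt\rho X)=\tfrac12\rho^2\|\Sigma\|^2+o(\rho^2),$$

an expansion that goes back to [23].

Apply this to both terms of (4) for an input of length $N$, using dominated convergence in $z$. The information in one block is

$$\tfrac12\rho^2E\|\Sigma_Z-E\Sigma_Z\|^2+o(\rho^2).$$

Independent blocks separated by $K-1$ zeros carry at least the sum of their informations. Letting $N$ grow proves the lower bound.

*Upper bound.* Fix $z$ and put $X(t)=H(t)\bar z(t)$. Raise the SNRs from $0$ to $\rho$ one time index after another. Let $\mathcal G_{r,v}$ denote the observations when the times before $r$ are at SNR $\rho$, time $r$ is at SNR $v$, and later times are at SNR $0$. Put

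$$c_{t,r}(v)=2E\big\|\operatorname{Cov}(X(t),X(r)\mid\mathcal G_{r,v})\big\|^2.$$

By (5),

$$\Delta_z=\sum_t\int_0^\rho\Big(\sum_{r<t}\int_0^\rho c_{t,r}(v)\,dv+\int_0^uc_{t,t}(v)\,dv\Big)du. \tag{6}$$

The observations $\mathcal G_{r,v}$ can be generated from $V_{m\rho}$ and independent noise. Since $\Pi$ is trivial, Lemma 3 shows that $E[f|V_{m\rho}]\to Ef$ in $L^2$ for every $f\in L^2$. Apply this to the entries of $H$ and to products of two entries. The conditional means of the entries also tend to zero in $L^4$, by uniform integrability. It follows that, for each fixed lag $t-r$,

$$c_{t,r}(v)-\|\Sigma_z(t,r)\|^2\to0\qquad(\rho\to0),$$

uniformly in $z$, $r$ and $v\le\rho$.

For $t>r$, the observations $\mathcal G_{r,v}$ involve the fading only up to time $r$. In the covariance, $X(t)$ may therefore be replaced by its conditional mean given that past. By the Cauchy–Schwarz inequality, $c_{t,r}(v)$ and $\|\Sigma_z(t,r)\|^2$ are at most a constant times $\|\xi_{t-r}\|_4^2$. If $H$ is bounded, they are at most a constant times $\|\xi_{t-r}\|_2^2$. These bounds are summable over lags. Thus (6) gives, uniformly in $z$ and $n$,

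$$\Delta_z=\tfrac12\rho^2\|\Sigma_z\|^2+n\,o(\rho^2). \tag{7}$$

Let $\mu_i$ be the eigenvalues of $\bar\Sigma=E\Sigma_Z$. The maximum entropy bound gives

$$\bar\Delta\ge\sum_i\big(\rho\mu_i-\log(1+\rho\mu_i)\big).$$

Fix $\eta>0$. Deleting the blocks of $\bar\Sigma$ beyond some fixed lag changes it by at most $n\eta$ in squared norm. The remaining matrix has operator norm at most some $b$, independent of $n$ and of the input. By the Hoffman–Wielandt inequality, $\sum_{\mu_i>2b}\mu_i^2\le4n\eta$. For the other eigenvalues,

$$\rho\mu_i-\log(1+\rho\mu_i)\ge\tfrac12\rho^2\mu_i^2(1-2\rho b).$$

Since $\|\bar\Sigma\|^2=O(n)$ and $\eta$ is arbitrary, $\bar\Delta\ge\frac12\rho^2\|\bar\Sigma\|^2-n\,o(\rho^2)$. With (4) and (7), this proves $\limsup C/\rho^2\le c(\beta)$.

It remains to check that Rayleigh fading with the same covariance satisfies the hypotheses. Its predictor is the linear one, whose $L^2$ norm is at most $\|\xi_j\|_2$. Gaussian $L^2$ and $L^4$ norms are comparable, so the summability condition holds. By the Wold decomposition, the process is a moving average of iid vectors, so its Pinsker σ-field is trivial. ∎

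*Proposition IV.4.* Cut time into segments by a stationary renewal process with $P(\ell=x)\propto x^{-2-\alpha}$, $x\ge1$, where $\ell$ is the segment length. On each segment let $H(t)=e^{i(\theta+\omega u)}$. Here $u$ is the time since the segment began, and $\theta,\omega$ are independent uniform angles drawn afresh for each segment.

This process is proper and uncorrelated. It is aperiodic and regenerative, so its tail σ-field, and hence $\Pi$, is trivial. Also, $\|\xi_j\|_2^2$ is at most the probability that $0$ and $j$ share a segment, which is $O(j^{-\alpha})$.

Conditioning on the segment boundaries and using Lemma 1(a) gives

$$d(\rho)\le\frac{E\min(\rho\ell,\rho^2\ell^2)}{E\ell}=O(\rho^{1+\alpha}).$$

For a lower bound, let $U(t)=0$ unless a segment with $\ell_0\le\ell\le2\ell_0$ starts at $t$. This event has probability $p\asymp\ell_0^{-1-\alpha}$. When it occurs, let $U(t)$ record $\ell$, the angle $\theta$ to within $1/4$, and $\omega$ to within $1/(8\ell_0)$. There are $O(\ell_0^2)$ possible records, so $\operatorname{Ent}(U(t))=O(p\log\ell_0)$.

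On such a segment the phase of $H$ is known to within $1/2$, so $|E[H(t)|U]|^2\ge1/2$. Lemma 1(b) gives

$$d(\rho)\ge p\big(\rho\ell_0/2-O(\log\ell_0)\big).$$

Choosing $\ell_0=\lceil\rho^{-1}\log^2(1/\rho)\rceil$ yields $d(\rho)\ge\rho^{1+\alpha+o(1)}$. Now apply (2). ∎

### D. Proofs for Section V

Austin's theorem [16, Theorem A] is used in the following form. Consider an ergodic automorphism of a standard probability space, an invariant σ-field $\mathcal Y$, and $\delta>0$. There is an invariant σ-field $\mathcal U\supset\mathcal Y$ whose entropy relative to $\mathcal Y$ is less than $\delta$. There is also a variable whose shifts $\zeta(t)$ are iid, are independent of $\mathcal U$, and together with $\mathcal U$ generate the full σ-field.

A continuity principle is also needed. Call two coupled fading processes $\eta$-close if the time average of $E\|H(t)-H'(t)\|^2$ is at most $\eta^2$. With $X$ the noiseless output,

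$$I(Z;Y)=I(X;Y)-I(X;Y|Z).$$

Apply Lemma 1(c) to both terms, in both directions. For every admissible input, the information rates of $\eta$-close channels then differ by $O(\eta)$. The constant depends only on $m$, $\rho$ and the second moments of the fading. The same holds if both rates are conditioned on a common variable independent of $Z$.

*Proposition V.1.* Fix a small $\eta>0$.

*Step 1: approximating one scatterer.* Lemma 3, applied to $f=F(0)$, supplies $\delta$. Apply Austin's theorem to the system generated by $G$, with $\mathcal Y=\Pi$. Then $\mathcal U$ has entropy less than $\delta$.

Choose a finite-valued $\mathcal U$-measurable variable $U(0)$, an integer $w\ge K$, and a bounded function $\psi$ so that the following hold.

- The variable $\psi(0)=\psi(\zeta(-w),\dots,\zeta(w),U(0))$ is within $\eta$ of $F(0)$ in $L^2$.
- $U(0)$ determines a mean zero, $\Pi$-measurable variable $S(0)$ within $\eta$ of $M$ in $L^2$.

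The process $U$ has entropy rate less than $\delta$. Lemma 3 therefore gives $\|E[\psi(0)|U(0)]\|_2\le2\eta$. Hence

$$F'(t)=\psi(t)-E[\psi(t)|U(t)]$$

is $3\eta$-close to $F$.

Divide time into blocks of length $N$. Set $S$ and $F'$ to zero at the first $2w$ times of each block, obtaining $S''$ and $F''$. For $N$ large, these are $2\eta$-close to $M$ and $4\eta$-close to $F$, respectively.

Distinct blocks of $F''$ use disjoint coordinates of $\zeta$. Given $U$, the blocks are therefore independent with mean zero, and the law of each depends only on the values of $U$ in that block.

*Step 2: summing the scatterers.* Carry out Step 1 for each copy $G_i$, and put

$$S_J=J^{-1/2}\sum_iS''_i,\qquad F_J=J^{-1/2}\sum_iF''_i.$$

The approximation errors are independent across $i$ and have mean zero. So $H^{(J)}$ is $6\eta$-close to $S_J+F_J$ for every $J$.

Condition on $U_1,\dots,U_J$. A block of $F_J$ is then a normalized sum of independent, bounded, mean zero vectors. Their laws come from a finite list indexed by the pattern of $U_i$ on the block, and the pattern frequencies converge almost surely. Apply the central limit theorem to each pattern. The conditional law of the block converges, in quadratic Wasserstein distance, to the Gaussian law with the covariance of a block of $F''$. By bounded convergence, the mean squared distance tends to zero. It is the same for every block.

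Couple the blocks independently given $U_1,\dots,U_J$. For large $J$, this produces a process $\Gamma$ that is $\eta$-close to $F_J$. Its conditional law is a fixed product of Gaussian block laws, so $\Gamma$ is independent of the $U_i$, and hence of $S_J$. The blocks of $F''$ are uncorrelated, so $\Gamma$ is the Gaussian process with the covariance of $F''$.

By continuity, $C^{(J)}$ is within $O(\eta)$ of the capacity for the fading $S_J+\Gamma$.

*Step 3: revealing the Pinsker part.* For fixed $J$, the first $n$ values of $S_J$ have entropy $o(n)$. Giving $S_J$ to the receiver therefore does not change this capacity.

Given $S_J$, the channel acts independently on the blocks. Indeed, $\Gamma$ has independent blocks, and the gaps are longer than the delay spread. The capacity is thus $1/N$ times the supremum of the conditional information in one block.

As $J\to\infty$, one block of $S_J$ converges in quadratic Wasserstein distance to a block of the Gaussian process $S^g$ with the covariance of $S''$. Couple these two blocks, condition on both, and apply continuity. The capacity converges to that for the fading $S^g+\Gamma$ with $S^g$ known to the receiver.

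*Step 4: removing the approximation.* Take $(M^g,S^g)$ jointly Gaussian with the covariance of $(M,S'')$. Independently, take $(F^g,\Gamma)$ jointly Gaussian with the covariance of $(F,F'')$. Then $M^g+F^g$ and $S^g+\Gamma$ are $6\eta$-close.

In each of the two channels, conditioning on both $M^g$ and $S^g$ gives the same information as conditioning on that channel's own side information. By continuity, the limit in Step 3 is within $O(\eta)$ of $C^{(\infty)}$. Altogether,

$$\limsup_{J\to\infty}|C^{(J)}-C^{(\infty)}|=O(\eta),$$

and $\eta$ is arbitrary. ∎

*Corollary V.1.* If $M=0$, then $C^{(\infty)}$ is the noncoherent Rayleigh capacity by definition.

Suppose $M\ne0$. Given $M^g$ and $Z$, the output has mean $\sqrt\rho\,M^g(t)\bar Z(t)$. The lower bound argument of Proposition IV.2, conditioned on $M^g$, gives

$$\liminf_{\rho\to0}\frac{C^{(\infty)}}{\rho}\ge\sigma(E[M^*M])>0.$$

For Rayleigh fading with a spectral density, the Wiener filter formula gives $Q(s)\to0$ as $s\to0$. Its capacity is therefore $o(\rho)$ by Proposition IV.1. The two capacities differ for all small $\rho$. ∎

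## References

[1] V. Sethuraman, L. Wang, B. Hajek and A. Lapidoth, "Low SNR capacity of fading channels – MIMO and delay spread," *Proc. IEEE ISIT*, 2007.

[2] V. Sethuraman, L. Wang, B. Hajek and A. Lapidoth, "Low-SNR capacity of noncoherent fading channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[3] M. Médard and R. G. Gallager, "Bandwidth scaling for fading multipath channels," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[4] V. G. Subramanian and B. Hajek, "Broad-band fading channels: Signal burstiness and capacity," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[5] A. Lapidoth and L. Wang, "On the low SNR capacity of peak-limited non-coherent fading channels with memory," arXiv:cs/0604031.

[6] V. Sethuraman and B. Hajek, "Capacity per unit energy of fading channels with a peak constraint," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[7] G. Durisi, U. G. Schuster, H. Bölcskei and S. Shamai, "Noncoherent capacity of underspread fading channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

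[8] İ. E. Telatar and D. N. C. Tse, "Capacity and mutual information of wideband multipath fading channels," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[9] D. Porrat, D. N. C. Tse and S. Nacu, "Channel uncertainty in ultra wideband communication systems," arXiv:cs/0509068.

[10] E. Zwecher and D. Porrat, "Spreading signals in the wideband limit," arXiv:0804.1193.

[11] V. Raghavan, G. Hariharan and A. Sayeed, "Capacity of sparse multipath channels in the ultra-wideband regime," arXiv:0705.2847.

[12] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[13] S. Verdú and D. Guo, "A simple proof of the entropy-power inequality," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[14] M. S. Pinsker and V. V. Prelov, "Information rates in stationary Gaussian channels in weak signal transmission," *Probl. Peredachi Inf.*, vol. 30, no. 4, 1994.

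[15] M. S. Pinsker, V. V. Prelov and S. Verdú, "Sensitivity of channel capacity," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[16] T. Austin, "Measure concentration and the weak Pinsker property," *Publ. Math. IHÉS*, vol. 128, 2018.

[17] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[18] V. A. Rokhlin, "Lectures on the entropy theory of measure-preserving transformations," *Russian Math. Surveys*, vol. 22, no. 5, 1967.

[19] A. Lapidoth, "On the asymptotic capacity of stationary Gaussian fading channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[20] A. T. Asyhari, T. Koch and A. Guillén i Fàbregas, "Nearest neighbor decoding and pilot-aided channel estimation for fading channels," arXiv:1301.1223.

[21] T. Koch and A. Lapidoth, "Gaussian fading is the worst fading," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

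[22] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[23] V. V. Prelov and S. Verdú, "Second-order asymptotics of mutual information," *IEEE Trans. Inf. Theory*, vol. 50, 2004.
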